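# A short proof that core verification in friend-oriented hedonic games is coNP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Csáji, Roy and Simola proved that verifying core stability or strict core stability in a friend-oriented hedonic game is coNP-complete, even for planar friendship graphs of maximum degree four. We give a short proof by reduction from planar Vertex Cover. The idea is that a face demands all its edges, an edge demands one of its ends, and a vertex demands all its faces. A variant proves hardness for planar symmetric friendships with at most three friends per agent, which answers a question of the same authors.

## 1. Introduction

### The problem

A *friend-oriented hedonic game* [3] is given by a loopless digraph on a set of agents. The out-neighbours of an agent are her *friends*, and all other agents are her *enemies*. A *coalition* is a nonempty set of agents. Of two coalitions containing her, an agent prefers the one with more friends. If these numbers are equal, she prefers the one with fewer enemies, that is, the smaller one.

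Let $\Pi$ be a partition of the agents, and let $\Pi(a)$ be the part containing $a$. A coalition $S$ *strictly blocks* $\Pi$ if every $a\in S$ strictly prefers $S$ to $\Pi(a)$. It *weakly blocks* $\Pi$ if every $a\in S$ weakly prefers $S$ to $\Pi(a)$ and at least one does so strictly. The partition is *core stable* if no coalition strictly blocks it, and *strictly core stable* if none weakly blocks it.

Given a game and a partition, **CoreV** and **StrictCoreV** ask whether the partition has the respective property. Both problems are in coNP, since a blocking coalition can be checked in polynomial time.

### Previous results

A strictly core stable partition always exists [3]. Woeginger [9, Open Problem 4.3] asked whether CoreV can be solved in polynomial time. Chen, Csáji, Roy and Simola [2, Theorem 1] proved that both problems are coNP-complete, even for planar friendship graphs of maximum degree $\Delta=4$.

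Their reduction starts from a form of planar Exact Cover by 3-Sets. The incidence graph must remain planar when a cycle through all elements is added, and each element may belong to at most two sets on either side of that cycle. Each element receives eleven agents and its own long cycle of further agents, and each set receives six agents.

They also prove hardness for planar symmetric friendships with at most four friends per agent [2, Theorem 2]. The symmetric case is polynomial with at most two friends [2, Proposition 2], and they leave the case of three friends open. These three statements count a mutual friendship twice, so they appear there as $\Delta=8$, $4$ and $6$. Their conclusion also announces, without proof or a claim of planarity, that CoreV is hard for $\Delta=3$ when friendships need not be symmetric.

There are reductions from Clique, both for these games [2, Theorem 6] and for altruistic variants [7], but they give neither planarity nor bounded degree. I know of no proof of the planar bounded-degree theorem outside [2].

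### What is new

The main contribution is a simpler proof of the following theorem.

**Theorem 1.** *CoreV and StrictCoreV are coNP-complete, even if the friendship graph is planar, all in-degrees and out-degrees are at most two, and only one part of the given partition has more than two agents.*

This contains [2, Theorem 1], whether degree counts neighbours or incident arcs. The reduction uses one kind of ring and a single long cycle. It has linear size, whereas that of [2] is quadratic. It needs no auxiliary cycle through the source instance and no selector gadgets, because the faces of a plane graph already connect its edges to one another.

Section 3, which is not needed for Theorem 1, settles the open symmetric case.

**Theorem 2.** *CoreV and StrictCoreV are coNP-complete, even if friendship is symmetric, the friendship graph is planar, and every agent has at most three friends.*

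Two local devices come from [2]: a long cycle caps the size of a blocking coalition, and a small initial coalition makes its members demand an extra friend. Minimum solutions of AND/OR graphs go back to Sahni [8]. Connecting a planar Vertex Cover instance through its faces goes back to Garey and Johnson [4], and Amini et al. [1] reduce Vertex Cover to finding small subgraphs of given minimum degree. We use no theorem from these papers.

### Tools

The only hardness result we use is a standard form of planar Vertex Cover.

**Fact** (Mohar [6]). *Given a simple 2-connected cubic planar graph $G=(V,E)$ and an integer $0\le k\le |V|$, it is NP-complete to decide whether $G$ has a vertex cover of size at most $k$.*

Fix such an instance, put $m=|E|$, and compute a plane embedding [5]. Let $F$ be the set of faces, including the outer face. Every face is bounded by a cycle because $G$ is 2-connected. Recall also that the dual of a plane graph is connected.

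For each theorem we construct a game and a partition $\Pi$ with two properties.

- **(A)** If $G$ has a vertex cover of size at most $k$, then some coalition strictly blocks $\Pi$.
- **(B)** If some coalition weakly blocks $\Pi$, then $G$ has a vertex cover of size at most $k$.

Strict blocking implies weak blocking, so this proves both problems coNP-hard at once.

We repeatedly use the following immediate consequence of the definitions.

> **(∗)** If $S$ weakly blocks $\Pi$, then $S\notin\Pi$, and each $a\in S$ has at least as many friends in $S$ as in $\Pi(a)$. If she has equally many, then $|S|\le|\Pi(a)|$.

## 2. Proof of Theorem 1

### Faces, edges and vertices

Let $D$ be the digraph on $F\cup E\cup V$ that has one arc for each incidence, directed as follows:

$$\text{face}\longrightarrow\text{edge}\longrightarrow\text{vertex}\longrightarrow\text{face}.$$

This is the barycentric subdivision of $G$, so it is planar. To draw it, put a node in the middle of each edge and a node inside each face, and join each face node to the nodes on the boundary of that face. Around every face node and every vertex node, outgoing and incoming arcs alternate.

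**Lemma.** *Let $X$ be a nonempty set of nodes of $D$. Suppose that each face or vertex in $X$ has all its out-neighbours in $X$, and each edge in $X$ has at least one out-neighbour in $X$. Then $X$ contains all faces and all edges, and $X\cap V$ is a vertex cover of $G$.*

*Proof.* Following arcs inside $X$, we reach a face. Suppose a face $f\in X$ shares an edge $e$ with a face $g$. Then $X$ contains $e$, hence an end of $e$, and hence $g$. Since the dual is connected, $X$ contains every face. It therefore contains every edge, and an end of every edge. ∎

### The construction

We obtain the friendship graph from $D$ in two steps. Each edge node remains a single *edge agent*.

**Rings.** Replace each face or vertex node, of out-degree $d\ge3$ say, by a small directed cycle $p_1q_1p_2q_2\dots p_dq_d$, called its *ring*. Attach the $2d$ arcs of the node in their cyclic order, one to each agent. The outgoing arcs start at the $p_i$ and the incoming arcs end at the $q_i$. Then add the reverse arcs $q_i\to p_i$.

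```
       out    in     out    in
        ↑      ↓      ↑      ↓
  ··· → p1  ⇄  q1  →  p2  ⇄  q2 → ···
```

**Budget.** Choose one arc from a face ring to an edge agent $e_0$, and subdivide it with a new agent $r$. Attach at $r$ a directed cycle $Z$ of length

$$L=5m+6k+2,$$

consisting of $r$ and $L-1$ new agents.

The partition $\Pi$ consists of the pairs $\{p_i,q_i\}$, the edge agents as singletons, and $Z$.

Both steps preserve planarity and take polynomial time. The agents in $Z\setminus\{r\}$ have in-degree and out-degree one. All others have in-degree and out-degree two. The pairs $\{p_i,q_i\}$ are the only mutual friendships. Under $\Pi$, an edge agent is with no friend, and every other agent is with exactly one.

For $C\subseteq V$, let $S_C$ consist of all face rings, all edge agents, the agent $r$, and the rings of the vertices in $C$. The face lengths sum to $2m$, so the face rings have $4m$ agents in total. Each vertex ring has six agents. Hence

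$$|S_C|=5m+1+6|C|.$$

### Proof of (A)

Let $C$ be a vertex cover with $|C|\le k$. In $S_C$, every ring agent has two friends instead of one, and every edge agent has at least one instead of none. Agent $r$ still has one friend, now $e_0$, and $|S_C|<L=|\Pi(r)|$. So $S_C$ strictly blocks $\Pi$.

### Proof of (B)

Let $S$ weakly block $\Pi$. We apply (∗) three times.

1. *Every member of $S$ has a friend in $S$.* A member without one must be an edge agent. Then $|S|=1$, so $S\in\Pi$, which is impossible.

2. *Every ring agent in $S$ has both her friends in $S$.* Otherwise $|S|\le2$. By step 1, $S$ then consists of two mutual friends, so again $S\in\Pi$.

3. *If $r\in S$, then $e_0\in S$ and $|S|\le L$.* Let $z$ be the successor of $r$ on $Z$, and suppose $z\in S$. Step 1 gives $Z\subseteq S$. Since $z$ has only one friend, $|S|\le L$, so $S=Z\in\Pi$. Hence $z\notin S$. Thus $r$ has exactly one friend in $S$, namely $e_0$, and so $|S|\le L$.

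By step 2, if $S$ meets a ring, then it contains the whole ring and the head of every arc leaving it. Let $X$ be the set of nodes of $D$ whose ring or edge agent lies in $S$. This set is nonempty: if $S$ meets $Z$, then it contains $r$ by step 1, and hence $e_0$ by step 3. Steps 1–3 show that $X$ satisfies the hypothesis of the Lemma, with step 3 handling the subdivided arc.

So $S$ contains all face rings and all edge agents, and $C=X\cap V$ is a vertex cover. It also contains $r$, the head of an arc leaving a face ring. Thus $S_C\subseteq S$, and step 3 gives

$$5m+1+6|C|\le|S|\le 5m+6k+2.$$

Hence $|C|\le k$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Friendships are now undirected edges. We replace the rule of the Lemma by an undirected one: in a triangulation, each node demands all its faces, and each face demands two of its corners.

### The construction

Put a node inside each face of $G$ and join it to the vertices of that face. This gives a plane triangulation $T$ on $V\cup F$. Call its faces *cells*. Each cell has one corner in $F$, and its other two corners are the ends of an edge of $G$. Using $T$ only as a guide, draw the friendship graph as follows.

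1. Around each node of $T$ draw a small cycle, its *ring*, with one point in each incident cell. In each cell put an agent, its *hub*, and join her to the three ring points in that cell.

2. Replace each ring point by a triangle of agents, each of whom takes one of the point's three edges. For each hub $h$, subdivide her edge to the ring of the corner in $F$ with an agent $h'$. Let $N$ be the number of agents so far, and put $L=2Nk+N+1$.

3. For each $v\in V$, choose an edge between two triangles of its ring and subdivide it with $2N$ agents. Group them into $N$ consecutive pairs. Join the two agents of one pair by a new path with $L-2$ interior *padding agents*. This path and the edge of that pair form a cycle $Z_v$ of length $L$.

A ring now consists of its triangles and, for $v\in V$, its $2N$ subdividing agents. Padding agents belong to no ring.

The partition $\Pi$ consists of the triangles from step 2, the pairs $\{h,h'\}$, the cycles $Z_v$, and the remaining pairs from step 3.

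The graph is planar, has maximum degree three, and is built in polynomial time. Its only triangles are those from step 2.

### Proof of (A)

Let $C$ be a vertex cover with $|C|\le k$. Let $S$ consist of the rings of $C\cup F$ and all the pairs $\{h,h'\}$. Then $|S|\le N+2Nk<L$.

Each triangle agent in $S$ has three friends instead of two. Each member of $S$ whose part of $\Pi$ is a pair has at least two friends instead of one. For the hubs, this holds because $C$ is a vertex cover. The remaining members lie on the cycles $Z_v$. They have two friends as before, in a smaller coalition. So $S$ strictly blocks $\Pi$.

### Proof of (B)

Let $S$ weakly block $\Pi$. A padding agent of $Z_v$ has just two friends, both in $Z_v$. If she were in $S$, applying (∗) along the path would give $Z_v\subseteq S$ and $|S|\le L$, so $S=Z_v\in\Pi$. Hence $S$ contains no padding agent.

No agent strictly prefers a coalition of size at most two to her part of $\Pi$. So $|S|\ge3$, and by (∗) every member has at least two friends in $S$. If $|S|=3$, then $S$ is a triangle and belongs to $\Pi$. So $|S|\ge4$, and by (∗) every triangle agent in $S$ has three friends in $S$. Consequently, *every member of $S$ other than a hub has all her non-padding friends in $S$.*

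Each ring therefore lies inside $S$ or is disjoint from it. Call a node of $T$ *chosen* if its ring lies in $S$. The preceding paragraph gives three facts:

- $S$ contains a hub.
- If a node is chosen, then $S$ contains the hubs of all its cells.
- If $S$ contains the hub of a cell, then at least two corners of that cell are chosen.

If the hub of a cell lies in $S$, then each side of the cell has a chosen end. So the hub of the cell across that side also lies in $S$. Since the dual of $T$ is connected, all hubs lie in $S$, and every edge of $T$ has a chosen end. In particular, the chosen nodes in $V$ form a vertex cover $C$ of $G$.

Take any $v\in C$. A ring agent on $Z_v$ has exactly two friends in $S$, as she does in $Z_v$. By (∗),

$$2N|C|\le|S|\le L<2N(k+1).$$

Hence $|C|\le k$. This proves Theorem 2. ∎
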